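\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm,algpseudocode}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{result}{Result}
\numberwithin{equation}{section}

\newcommand{\I}{\mathcal I}
\newcommand{\Ex}{\mathbb E}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\Greedy}{\textsc{Greedy}}
\DeclareMathOperator{\rk}{rank}
\algtext*{EndWhile}
\algtext*{EndIf}

\title{An Optimal Budget-Feasible Mechanism for Matroid Marketplaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A buyer with a hard budget wants to purchase services from sellers whose costs are private. Her value is additive, but the purchased set must be independent in a matroid. The best published approximation ratio that we know for truthful mechanisms in this setting is $3$, and the known lower bound for universally truthful mechanisms is $2$. We close this gap. We give a universally truthful, polynomial-time mechanism that never exceeds the budget and obtains at least half of the optimal value in expectation. This holds for every matroid, with no assumption that sellers are small. The mechanism finds a common price per unit of value while maintaining a most valuable independent set among the sellers who accept that price. It then spends the budget through a three-way lottery that can replace expensive sellers by cheap substitutes. The guarantee holds even against the linear programming relaxation. Finally, we show that the mechanism can be run as a descending clock auction.
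\end{abstract}

\section{Introduction}

Consider a platform that assembles a service from components sold by independent providers, such as software modules, data sources or workers. Some components make others redundant. The platform may need only one module of each kind, or only linearly independent measurements, or only as many workers as it can assign to distinct tasks. Each of these restrictions is a matroid constraint. We study the following procurement problem:
\begin{enumerate}[label=(\alph*),itemsep=0pt,topsep=2pt]
\item Each seller offers one service, with a public value and a private cost.
\item The sellers report their costs to the buyer.
\item The buyer selects an independent set of sellers and pays them.
\item The total payment must fit within the buyer's budget.
\end{enumerate}
The goal is to make honest reporting a dominant strategy while losing as little value as possible. Singer~\cite{Singer} introduced such \emph{budget-feasible mechanisms}.

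Without the matroid constraint, the best ratio for universally truthful mechanisms is exactly $2$~\cite{CGL,GJLZ}. With it, Amanatidis, Birmpas and Markakis~\cite{ABM} obtained ratio $3$ in 2016, and we know of no published improvement. This leaves open whether redundancy among the sellers makes truthful procurement any harder. We show that it does not.

Our starting point is the analysis of modular marketplaces by Bhawalkar, Dean, Liaw, Mehta and Patel~\cite{BDLMP}. They study sellers who post their own prices. In the equilibrium they construct, all selected sellers receive one common price per unit of value. Circuit swaps keep the selection a most valuable independent set among the sellers willing to accept that price. The resulting guarantee tends to one half as individual costs become negligible. We use the same structure to design a truthful mechanism, and we obtain one half for sellers of every size.

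\subsection{Model and Results}

Seller $i$ has value $v_i$ and cost $c_i$, and $\I$ is the family of independent sets of a matroid. Our benchmark $\OPT$ is the largest value of an independent set whose total cost is within the budget. A randomized mechanism is \emph{universally truthful} if it is truthful for every outcome of its coins. Our main result is the following.

\begin{result}
For every matroid there is a polynomial-time, universally truthful and individually rational mechanism that always respects the budget and has expected value at least $\OPT/2$ (Theorem~\ref{thm:main}).
\end{result}

The lower bound of Chen, Gravin and Lu~\cite{CGL} needs only two sellers who can be selected together. Hence the optimal ratio of universally truthful mechanisms, in the worst case over values and costs, is exactly $2$ on every matroid of rank at least two. We recall their bound in Appendix~\ref{app:assumptions}.

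The guarantee extends in two directions.

\begin{result}
The same mechanism obtains half of the optimum of the linear programming relaxation (Theorem~\ref{thm:main}). It also has ratio $2$ when the buyer's objective is a nondecreasing concave function of the purchased value that vanishes at zero (Corollary~\ref{cor:concave}).
\end{result}

Our last result concerns the way the mechanism is run. In a clock auction, each seller sees a falling price and decides only when to leave. Staying until the price reaches one's cost is then obviously dominant~\cite{Li,MS}.

\begin{result}
The mechanism is a randomized descending clock auction (Theorem~\ref{thm:clock}). On matroids, randomized clock auctions therefore achieve the same worst-case ratio as arbitrary universally truthful mechanisms.
\end{result}

We do not determine the optimal ratio for deterministic mechanisms or for general submodular valuations.

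\subsection{Related Work}

\paragraph{Additive valuations.}
Chen, Gravin and Lu~\cite{CGL} proved lower bounds of $2$ for randomized mechanisms and $1+\sqrt2$ for deterministic ones. Gravin, Jin, Lu and Zhang~\cite{GJLZ} gave a randomized $2$-approximation and a deterministic $3$-approximation. Their work is the closest to ours, and we borrow two ideas from it. One is to prune sellers until the surviving value, less its largest item, fits the budget. The other is to divide the budget at random between that item and the rest. Section~\ref{sec:additive} is a reformulation of their argument. What is new here is the treatment of substitutes in Section~\ref{sec:matroid}.

\paragraph{Matroids and richer valuations.}
For matroids, Amanatidis, Birmpas and Markakis~\cite{ABM} gave a randomized $3$-approximation and a deterministic $4$-approximation. Leonardi, Monaco, Sankowski and Zhang~\cite{LMSZ} also obtained a deterministic $4$-approximation. Both papers discard sellers in order of cost per value and recompute a best feasible set.

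Weighted matroid rank functions are submodular, so results for wider classes also apply. Balkanski et al.~\cite{BGGST} gave deterministic clock auctions with constant ratios for submodular valuations. Han and Lu reached $3.798$ in the monotone case; see the account in~\cite{CD}. Anagnostides et al.~\cite{CD2} recently obtained $e+1$ for XOS and $2e+1$ for subadditive valuations, through a general framework based on indirect mechanisms. When sellers are small, Anari, Goel and Nikzad~\cite{AGN} achieve $e/(e-1)$ for additive valuations and, in exponential time, $2$ for monotone submodular ones. That assumption excludes the instances that make our problem difficult.

\paragraph{Posted prices and clocks.}
Bhawalkar et al.~\cite{BDLMP} analyze equilibria and learning under first-price payments, and they do not design truthful mechanisms. Milgrom and Segal~\cite{MS} developed the theory of clock auctions. One step of our clock is a procurement version of the matroid auction of Bikhchandani, de Vries, Schummer and Vohra~\cite{BVSV}.

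\section{Preliminaries}

\paragraph{Notation.}
The set of sellers is $E=\{1,\dots,n\}$, and the matroid $(E,\I)$ is given by an independence oracle. We write $v(S)=\sum_{i\in S}v_i$, and similarly for other vectors. We abbreviate $S\cup\{i\}$ and $S\setminus\{i\}$ to $S+i$ and $S-i$. The weighted rank function is
\[
f(X)=\max\{v(S): S\subseteq X,\ S\in\I\}.
\]
Loops and sellers of value zero contribute nothing, so we remove them in advance. For nonempty $X$ let
\[
Y(X)=f(X)-\max_{i\in X}v_i .
\]
For nonnegative weights $w$, the procedure $\Greedy(X,w)$ scans $X$ in nonincreasing order of $w$, with ties broken by index. It keeps each seller whose addition preserves independence. Appendix~\ref{app:matroids} lists the standard facts (M1)--(M4) that we use.

\paragraph{The procurement game.}
We scale costs so that the budget is $1$. A deterministic mechanism maps nonnegative bids to a set $W\in\I$ of winners and payments $p_i$ for $i\in W$. Losers are paid nothing, and a winner's utility is $p_i-c_i$. The mechanism is
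\begin{itemize}[itemsep=0pt,topsep=2pt]
\item \emph{truthful} if bidding $c_i$ maximizes the utility of $i$ whatever the others bid;
\item \emph{individually rational} if every winner is paid at least its bid;
\item \emph{budget feasible} if $p(W)\le1$ for all bids.
\end{itemize}
A randomized mechanism must have all three properties for every outcome of its coins. It has ratio $\alpha$ if $\Ex[v(W)]\ge\OPT/\alpha$ under truthful bids. We use $c$ for the bids as well as for the costs.

\paragraph{Benchmarks.}
Let $E_0=\{i:c_i\le1\}$ be the set of affordable sellers. If $E_0$ is empty, we buy nothing, so assume that it is not. Let $P$ be the convex hull of the indicator vectors of the independent subsets of $E_0$. Then
\[
\OPT=\max\{v(O):O\in\I,\ c(O)\le1\}
\ \le\
\LP:=\max\{v\cdot x:x\in P,\ c\cdot x\le1\}.
\]

\section{Technical Overview}

The mechanism has two stages. Algorithm~\ref{alg:level} finds a bang-per-buck level $r$ and a set $A$ of \emph{active} sellers, each of whom accepts the \emph{full price} $v_i/r$. The second stage decides which active sellers to hire.

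\begin{algorithm}[ht]
\caption{Finding the Price Level}
\label{alg:level}
\begin{algorithmic}[1]
\State $r\gets\max_{i\in E_0}v_i$ and $A\gets\{i\in E_0: rc_i\le v_i\}$.
\While{$Y(A)>r$}
\State Let $j\in A$ minimize $v_j/c_j$, with ties broken by index and $v_j/0=\infty$.
\If{$v_j/c_j\ge Y(A)$}
\State $r\gets Y(A)$. \Comment{The loop now ends.}
\Else
\State $r\gets v_j/c_j$ and $A\gets A-j$.
\EndIf
\EndWhile
\State \textbf{return} $(A,r)$
\end{algorithmic}
\end{algorithm}

\subsection{Finding a Price Level}

The equilibrium construction of~\cite{BDLMP} raises a common price per unit of value and swaps more valuable sellers into the solution. Algorithm~\ref{alg:level} moves in the opposite direction, lowering the price $1/r$. When a seller leaves, the best available substitute takes its place in the set that attains $f(A)$.

These replacements depend on values alone. Consequently, a seller who remains active has no influence on $(A,r)$, and the second stage may use $A$ and $r$ freely.

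Call $v_i-rc_i$ the \emph{surplus} of seller $i$, and define
\[
D=\max\Big\{\sum_{i\in O}(v_i-rc_i): O\subseteq A,\ O\in\I\Big\}.
\]
Discarded sellers have no positive surplus, which gives $\OPT\le r+D$. Our task is to buy expected value $(r+D)/2$.

\subsection{Spending the Budget}

Let $S$ be a most valuable independent subset of $A$. At full prices the budget buys exactly $r$ units of value, and $v(S)$ may be as large as $2r$. In the additive case, a lottery over prices for $S$ solves this problem~\cite{GJLZ}. Under a matroid constraint, no rule that buys only from $S$ can do so.

To see this, take a partition matroid with classes $\{x_1,y_1\}$, $\{x_2,y_2\}$ and $\{u\}$, each of capacity one. Sellers $x_1,x_2$ have value $1$ and cost $1$. Sellers $y_1,y_2$ have value $1-\varepsilon$ and cost $0$. Seller $u$ has value $1-\varepsilon$ and cost $1$. Algorithm~\ref{alg:level} returns $r=1$, with $S=\{x_1,x_2\}$. We can afford only one member of $S$, while the set $\{y_1,y_2,u\}$ is affordable and has value $3-3\varepsilon$.

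The two terms of $r+D$ thus come from different sets. The set $S$ certifies that value $r$ is available, but it may have no surplus. A set attaining $D$ may be worth much less than $r$. Our lottery collects the two terms in separate branches.

\paragraph{Anchored branches.}
We split $S$ into its top seller and the rest. Two branches each buy one of these groups at full price and extend it with \emph{cheap} sellers, those who accept a fraction $\gamma$ of their full price. The groups themselves supply the term $r/2$. A single group may block many cheap sellers. However, the two extensions together are worth at least as much as any independent set of cheap sellers.

\paragraph{Reselection branch.}
The third branch abandons $S$. It chooses a new independent set of maximum surplus, counting each seller's surplus only up to $(1-\gamma)v_i$, and offers that set random prices. One circuit swap shows that the new set is no harder to afford than $S$. The anchored branches make up for the surplus lost by truncation.

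\subsection{Descending Prices}

Only the reselection branch compares the bids of active sellers with each other. This comparison can be made by deleting the worst redundant seller repeatedly. Every step of the mechanism can therefore be carried out by lowering prices.

\section{Warm-up: Procurement for an Additive Buyer}
\label{sec:additive}

We first establish three lemmas that hold for every matroid, and then combine them in the case $\I=2^E$.

\subsection{Properties of the Price Level}

The first lemma records what Algorithm~\ref{alg:level} guarantees. Its proof is in Appendix~\ref{app:level}.

\begin{lemma}
\label{lem:level}
The output $(A,r)$ of Algorithm~\ref{alg:level} satisfies:
\begin{enumerate}[label=(\roman*),itemsep=0pt,topsep=2pt]
\item $rc_i\le v_i\le r$ for every $i\in A$;
\item $rc_i\ge v_i$ for every $i\in E_0\setminus A$;
\item $Y(A)\le r\le f(A)$;
\item if $i\in A$ changes its bid to $c_i'$, where $c_i'\le c_i$ or $c_i'<v_i/r$, then the output is unchanged.
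\end{enumerate}
\end{lemma}

\begin{lemma}
\label{lem:upper}
We have $\LP\le r+D$.
\end{lemma}
\begin{proof}
Let $x\in P$ satisfy $c\cdot x\le1$. By Lemma~\ref{lem:level}(ii),
\[
v\cdot x\le r+\sum_{i\in E_0}(v_i-rc_i)x_i\le r+\sum_{i\in A}(v_i-rc_i)x_i .
\]
The restriction of $x$ to $A$ is a convex combination of independent subsets of $A$, so the last sum is at most $D$.
\end{proof}

\subsection{The Lottery}
\label{sec:lottery}

Let $S=\Greedy(A,v)$, and let $h$ be its first seller. There are no loops, so $v_h=\max_{i\in A}v_i$ and $v(S-h)=Y(A)$. Of the two groups $\{h\}$ and $S-h$, let $H$ be the more valuable and $L$ the other, with $H=\{h\}$ in case of a tie. Lemma~\ref{lem:level} gives $v(H)\le r\le v(H)+v(L)$. Define
\[
\gamma=\frac{r-v(H)}{v(L)}\in[0,1],
\]
with $\gamma=1$ if $L$ is empty. Since $v(L)\le v(H)$,
\begin{equation}
\label{eq:gamma}
v(L)+\gamma\,v(H)\ \le\ v(H)+\gamma\,v(L)\ =\ r .
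\end{equation}
Define the cheap sellers and the truncated surpluses by
\[
C=\{i\in A: rc_i\le\gamma v_i\},
\qquad
\psi_i=\min\{(1-\gamma)v_i,\ v_i-rc_i\}\ge0\quad(i\in A).
\]
If $i\in C$ then $\psi_i=(1-\gamma)v_i$, and otherwise $\psi_i=v_i-rc_i$. In both cases,
\begin{equation}
\label{eq:cover}
\gamma v_i\cdot\mathbf 1[i\in C]+\psi_i\ \ge\ v_i-rc_i .
\end{equation}

Let $T\subseteq A$ be nonempty, and let $t$ be its most valuable seller, with ties broken by index. The \emph{random split} on $T$ draws $z$ uniformly from $[0,1]$ and sets
\[
\theta_t=z+(1-z)\gamma,
\qquad
\theta_i=z\gamma+(1-z)\quad(i\in T-t).
\]
It offers each $i\in T$ the price $\theta_iv_i/r$, which $i$ accepts if it is at least $c_i$.

\begin{lemma}
\label{lem:split}
Suppose that $\gamma<1$ and $v(T-t)\le Y(A)$. Then the offers of the random split sum to at most $1$ for every $z$. The expected value of the sellers who accept is $\psi(T)/(1-\gamma)$.
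\end{lemma}
\begin{proof}
We have $v_t\le v_h$ and $v(T-t)\le v(S-h)$. Hence
\[
\sum_{i\in T}\theta_iv_i
\le z\big(v_h+\gamma\,v(S-h)\big)+(1-z)\big(\gamma v_h+v(S-h)\big)\le r,
\]
because both expressions in parentheses appear in~\eqref{eq:gamma}. Each $\theta_i$ is uniform on $[\gamma,1]$, and $rc_i\le v_i$. Seller $i$ therefore accepts with probability
\[
\min\Big\{1,\ \frac{1-rc_i/v_i}{1-\gamma}\Big\}=\frac{\psi_i}{(1-\gamma)v_i}.
\]
Multiplying by $v_i$ and summing over $T$ completes the proof.
\end{proof}

Now suppose that $\I=2^E$, so that $S=A$. With probability $1/2$, buy $H$ at full price and $L\cap C$ at $\gamma$ times full price. With probability $\gamma/2$, do the same with $H$ and $L$ interchanged. Otherwise, run the random split on $A$. By~\eqref{eq:gamma}, \eqref{eq:cover} and Lemma~\ref{lem:split}, the budget is respected and the expected value is at least
\[
\tfrac12\big(r+\gamma\,v(C)+\psi(A)\big)\ge\tfrac12(r+D).
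\]
This recovers the bound of~\cite{GJLZ}.

\section{Procurement for a Buyer with Matroid Constraints}
\label{sec:matroid}

Algorithm~\ref{alg:main} is the mechanism for a general matroid. Its only randomness is the pair $(\xi,z)$, which is drawn independently of the bids.

\begin{algorithm}[ht]
\caption{Mechanism for a Weighted Matroid}
\label{alg:main}
\begin{algorithmic}[1]
\State Draw $\xi$ and $z$ independently and uniformly from $[0,1]$.
\State Run Algorithm~\ref{alg:level}, and compute $H,L,\gamma,C,\psi$ as in Section~\ref{sec:lottery}.
\If{$\xi\le(1+\gamma)/2$} \Comment{Anchored branches.}
\State $G\gets H$ if $\xi\le1/2$, and $G\gets L$ otherwise.
\State $X_G\gets\Greedy(C\setminus G,v)$, run in the matroid contracted by $G$.
\State $W\gets G\cup X_G$.
\State $p_i\gets v_i/r$ for $i\in G$, and $p_i\gets\gamma v_i/r$ for $i\in X_G$.
\Else \Comment{Reselection branch.}
\State $T\gets\Greedy(A,\psi)$.
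\State For $i\in T$, let $\lambda_i\gets\max\big(\{0\}\cup\{\psi_j: j\in A\setminus T,\ T-i+j\in\I\}\big)$.
\State Let $(\theta_i)_{i\in T}$ be given by the random split on $T$, using $z$.
\State $W\gets\{i\in T: rc_i\le\theta_iv_i\}$.
\State $p_i\gets\min\{\theta_iv_i,\ v_i-\lambda_i\}/r$ for $i\in W$.
\EndIf
\State \textbf{return} $(W,p)$
\end{algorithmic}
\end{algorithm}

\begin{theorem}
\label{thm:main}
Algorithm~\ref{alg:main} is universally truthful, individually rational and budget feasible, and it always returns an independent set. It uses $O(n^2)$ independence queries and polynomially many arithmetic operations. Under truthful bids,
\[
\Ex[v(W)]\ \ge\ \LP/2\ \ge\ \OPT/2 .
\]
\end{theorem}

The set $W$ is independent by construction. Algorithm~\ref{alg:level} has at most $n$ iterations, each needing one greedy computation, and the numbers $\lambda_i$ need at most $n^2$ further queries. We prove the remaining assertions in the next two subsections.

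\subsection{Budget Feasibility and Truthfulness}

The reselection branch uses the discount $\gamma$ computed for $S$ on a different set $T$. The following claim justifies this.

\begin{claim}
\label{claim:swap}
If $T\subseteq A$ is independent and $t$ is a most valuable seller of $T$, then $v(T-t)\le Y(A)$.
\end{claim}
\begin{proof}
If $h\in T$, then $v_t=v_h$, and the claim follows from $v(T)\le f(A)$. If $h\notin T$ and $T+h$ is independent, then $v(T)\le f(A)-v_h=Y(A)$. In the remaining case, $T+h$ contains a unique circuit. As $h$ is not a loop, this circuit contains some $j\in T$, and $T-j+h$ is independent by (M3). Therefore
\[
f(A)\ge v(T)-v_j+v_h\ge v(T-t)+v_h. \qedhere
\]
\end{proof}

\begin{lemma}
\label{lem:budget}
For all bids and all $(\xi,z)$, we have $p(W)\le1$.
\end{lemma}
\begin{proof}
In an anchored branch, $G\cup X_G$ is an independent subset of $A$, so $v(X_G)\le v(S)-v(G)=v(S\setminus G)$. The total payment is at most $\big(v(G)+\gamma\,v(S\setminus G)\big)/r$, which is at most $1$ by~\eqref{eq:gamma}.

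The reselection branch occurs only if $\gamma<1$. Each of its payments is at most the corresponding offer of the random split. These offers sum to at most $1$ by Claim~\ref{claim:swap} and Lemma~\ref{lem:split}.
\end{proof}

Next we show that a winner cannot affect its own payment. Note that $\gamma$ depends on the bids, so we must also check that a winner cannot change the branch.

\begin{lemma}
\label{lem:stable}
Fix $(\xi,z)$ and the bids of the sellers other than $i$. Suppose that $i$ wins with bid $c_i$ and is paid $p_i$. Then $c_i\le p_i$. Moreover, $i$ wins and is paid $p_i$ with every bid $c_i'$ such that $c_i'\le c_i$ or $c_i'<p_i$.
\end{lemma}
\begin{proof}
In every branch, $i\in A$ and $p_i\le v_i/r$. By Lemma~\ref{lem:level}(iv), the new bid leaves $(A,r)$ unchanged. The objects $S,H,L,\gamma$ are determined by $(A,r)$ and public data. They are unchanged too, and so is the branch.

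\paragraph{Case 1: an anchored branch.}
If $i\in G$, then $c_i\le v_i/r=p_i$, and the bid of $i$ plays no further role. If $i\in X_G$, then $i\in C$, so $c_i\le\gamma v_i/r=p_i$. The new bid keeps $i$ in $C$, so $X_G$ and the payments stay the same.

\paragraph{Case 2: the reselection branch.}
Say that $j\in A\setminus T$ is a \emph{substitute} for $i$ if $T-i+j\in\I$. By (M2), seller $i$ precedes all of its substitutes in the greedy order. Hence $\lambda_i\le\psi_i\le v_i-rc_i$. Together with $rc_i\le\theta_iv_i$, this gives $c_i\le p_i$.

Let $\psi_i'$ be the truncated surplus under the new bid. We claim that $i$ still precedes all of its substitutes. This is clear if $\psi_i'\ge\psi_i$. Otherwise $c_i'>c_i$, so $c_i'<p_i$ by assumption. Also $\psi_i'<\psi_i\le(1-\gamma)v_i$, and hence
\[
\psi_i'=v_i-rc_i'>v_i-rp_i\ge\lambda_i ,
\]
which proves the claim. No other weight has changed, so (M2) shows that $T$ is still the greedy output. Thus $\lambda_i$ and $\theta_i$ are unchanged. Finally, $c_i'\le p_i\le\theta_iv_i/r$, so $i$ wins and receives the same payment.
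\end{proof}

Lemma~\ref{lem:stable} gives individual rationality directly. It also gives truthfulness for each $(\xi,z)$. Fix the other bids, and suppose that $i$ has some winning bid; otherwise its utility is always zero. Applying the lemma to the larger of two winning bids shows that all winning bids receive the same payment $p$. The lemma also shows that every bid below $p$ wins and every bid above $p$ loses. Seller $i$ therefore faces a fixed price, and bidding its cost is optimal.

\subsection{Quality of the Outcome}

In the additive case, the two anchored branches between them buy every cheap seller. The next lemma is the matroid counterpart of this fact. It can be derived from the multiple exchange property of bases~\cite{Greene}, but a direct proof is short.

\begin{lemma}
\label{lem:anchors}
We have $v(X_H)+v(X_L)\ge f(C)$.
\end{lemma}
\begin{proof}
For $s\ge0$ let $C_s=\{i\in C:v_i>s\}$. By (M1) and (M4),
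\[
f(C)=\int_0^\infty\rk(C_s)\,ds,
\qquad
v(X_G)=\int_0^\infty\big(\rk(G\cup C_s)-|G|\big)\,ds
\quad\text{for }G\in\{H,L\}.
\]
The sets $H\cup C_s$ and $L\cup C_s$ intersect in $C_s$, and their union contains the independent set $S$. Submodularity of the rank gives
\[
\rk(H\cup C_s)+\rk(L\cup C_s)\ \ge\ |S|+\rk(C_s)\ =\ |H|+|L|+\rk(C_s).
\]
Subtracting $|H|+|L|$ and integrating over $s$ proves the lemma.
\end{proof}

\begin{lemma}
\label{lem:value}
We have $\Ex[v(W)]\ge(r+D)/2$.
\end{lemma}
\begin{proof}
The three branches have probabilities $1/2$, $\gamma/2$ and $(1-\gamma)/2$. If $\gamma<1$, the reselection branch contributes $\psi(T)/2$ to the expectation, by Claim~\ref{claim:swap} and Lemma~\ref{lem:split}. If $\gamma=1$, the same formula holds because $\psi=0$. Therefore
\begin{align*}
2\,\Ex[v(W)]
&=\big(v(H)+v(X_H)\big)+\gamma\big(v(L)+v(X_L)\big)+\psi(T)\\
&\ge r+\gamma\big(v(X_H)+v(X_L)\big)+\psi(T)\\
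&\ge r+\gamma f(C)+\psi(T).
\end{align*}
The first inequality uses~\eqref{eq:gamma} and $\gamma\le1$. The second is Lemma~\ref{lem:anchors}.

Let $O\subseteq A$ be an independent set attaining $D$. Then $f(C)\ge v(O\cap C)$, and $\psi(T)\ge\psi(O)$ by (M1). Summing~\eqref{eq:cover} over $O$ gives
\[
\gamma f(C)+\psi(T)\ \ge\ \sum_{i\in O}(v_i-rc_i)\ =\ D. \qedhere
\]
\end{proof}

Lemmas~\ref{lem:upper} and~\ref{lem:value} give $\Ex[v(W)]\ge\LP/2$. This completes the proof of Theorem~\ref{thm:main}.

\begin{corollary}
\label{cor:concave}
Let $g\colon[0,\infty)\to[0,\infty)$ be concave and nondecreasing, with $g(0)=0$. Algorithm~\ref{alg:main} has ratio $2$ for the valuation $X\mapsto g(f(X))$.
\end{corollary}
\begin{proof}
The optimum for this valuation is $g(\OPT)$. Every outcome $W$ is independent and satisfies $c(W)\le p(W)\le1$, so $f(W)=v(W)\le\OPT$. Concavity gives $g(f(W))\ge g(\OPT)\,v(W)/\OPT$. Now take expectations.
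\end{proof}

For example, the corollary covers a buyer who gains nothing beyond a fixed target value. The mechanism does not need to know the target.

\section{Descending Price Dynamics}

In a \emph{descending clock auction}, each seller faces a personal price that starts at the budget and never rises. A seller may exit, and the auctioneer may dismiss a seller. Both actions are permanent. The auctioneer's decisions depend only on public data, its coins, and the history of exits. The sellers who remain at the end win and are paid their final prices.

Under \emph{truthful play}, a seller exits when its price is about to fall below its cost. We allow prices to fall continuously and process simultaneous departures one at a time, in a fixed order. If an earlier departure stops a seller's price from falling, that seller stays.

\begin{theorem}
\label{thm:clock}
For every $(\xi,z)$, there is a descending clock auction whose winners and payments under truthful play are those of Algorithm~\ref{alg:main}.
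\end{theorem}

The first stage and the anchored branches are already sequences of falling offers. For reselection, the auctioneer raises a common surplus requirement and freezes a seller's price once that seller has no substitute left. The details are in Appendix~\ref{app:clock}.

\appendix

\section{Technical Assumptions}
\label{app:assumptions}

\subsection{Necessity of the factor two}

The following bound is due to Chen, Gravin and Lu~\cite{CGL}. We include a proof to show that it applies to every matroid of rank at least two. It concerns universally truthful mechanisms, and we make no optimality claim for mechanisms that are truthful only in expectation.

\begin{proposition}
Fix a matroid of rank at least two, and give every seller value $1$. No universally truthful, individually rational and budget-feasible mechanism has ratio less than $2$.
\end{proposition}
\begin{proof}
Let $\{1,2\}$ be independent. Give all other sellers cost $2$, so that they can never be hired. Consider the cost profiles $(x,1-x)$ for sellers $1$ and $2$, where $0<x<1$. Each has $\OPT=2$.

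Fix the coins, and suppose that both sellers win at $(x,1-x)$ and at $(x',1-x')$, with $x'<x$. Consider the profile $(x',1-x)$. Seller $1$ could bid $x$ and be paid at least $x$. By truthfulness, it wins at this profile and is paid at least $x$. In the same way, seller $2$ wins and is paid at least $1-x'$. The payments total more than $1$, which is a contradiction.

Thus, among any $N$ such profiles, both sellers win in at most one for each outcome of the coins. Some profile then has expected value at most $1+1/N$. Let $N\to\infty$.
\end{proof}

\subsection{Necessity of excluding unaffordable sellers}

The relaxation $\LP$ uses only sellers in $E_0$. Without this restriction, a single seller of cost greater than $1$ would give a positive fractional optimum, although no mechanism could hire that seller. The restriction does not affect $\OPT$.

\section{Matroid Theory Preliminaries}
\label{app:matroids}

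A base of $X\subseteq E$ is a maximal independent subset of $X$, and $\rk(X)$ is the common size of the bases of $X$. The rank function is monotone and submodular. A circuit is a minimal dependent set, and a loop is an element that forms a circuit by itself. A coloop of $X$ is an element that lies in every base of $X$. We use the following standard facts~\cite{Oxley}.

\begin{enumerate}[label=(M\arabic*),itemsep=2pt]
\item For $w\ge0$, $\Greedy(X,w)$ is a base of $X$ and has maximum weight among the independent subsets of $X$. Its weight is $\int_0^\infty\rk(\{i\in X:w_i>s\})\,ds$.
\item A base $T$ of $X$ is the greedy output if and only if the following holds: whenever $i\in T$, $j\in X\setminus T$ and $T-i+j\in\I$, element $i$ precedes $j$ in the scanning order. The same base results from scanning $X$ in reverse order and deleting each element that is not a coloop of the current set.
\item If $T$ is independent and $T+j$ is not, then $T+j$ contains a unique circuit. Deleting any element of that circuit leaves an independent set.
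\item For independent $G$, the sets $X\subseteq E\setminus G$ with $G\cup X\in\I$ form a matroid, the contraction by $G$. Its rank function is $X\mapsto\rk(G\cup X)-|G|$.
\end{enumerate}

\section{Missing Proofs}

\subsection{Proof of Lemma~\ref{lem:level}}
\label{app:level}

We show that (i), (ii) and $r\le f(A)$ hold throughout the algorithm. They hold initially, because a most valuable seller of $E_0$ has cost at most $1$ and is therefore in $A$.

Consider an iteration, and let $j$ be the seller it selects. The new level is
\[
r'=\min\{v_j/c_j,\ Y(A)\}.
\]
We have $r'\ge r$, by (i) and the loop condition. Every $i\in A$ has $v_i/c_i\ge v_j/c_j\ge r'$, so (i) is preserved. Previously discarded sellers still satisfy (ii), because the level has not fallen. If $j$ is discarded, then $r'c_j=v_j$, so it satisfies (ii) as well.

If no seller is discarded, then $r'=Y(A)\le f(A)$. If $j$ is discarded, then
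\[
f(A-j)\ \ge\ f(A)-v_j\ \ge\ Y(A)\ >\ r'.
\]
Thus $r\le f(A)$ is preserved, and in particular $A$ is never empty. Each iteration either discards a seller or ends the loop. On termination $Y(A)\le r$, which completes the proof of (i)--(iii).

For (iv), let $r$ denote the final level. Either assumption on the new bid gives $c_i'\le v_i/r\le1$. The initial level is at most $r$, so $E_0$, the initial level and the initial active set are all unchanged. We now compare the two executions one iteration at a time.

Suppose that the original execution discards $j$. Then $j\ne i$ and $v_j/c_j\le r$. The new ratio $v_i/c_i'$ is either at least the old ratio of $i$, or strictly greater than $r$. In both cases $j$ is still selected and discarded.

Suppose instead that the original execution sets the level to $Y(A)$. Then this is the final level $r$. All active ratios are at least $r$, including $v_i/c_i'$, so the new execution takes the same step. The loop condition depends only on the active set and the level, so the two executions end together. \qed

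\subsection{Proof of Theorem~\ref{thm:clock}}
\label{app:clock}

\paragraph{The first stage.}
Offer every seller the price $1$. Under truthful play, the set that remains is $E_0$. Set $r=\max_{i\in E_0}v_i$, and lower the price of each $i\in E_0$ to $v_i/r$. Then raise $r$ continuously, keeping the prices at $v_i/r$, until the remaining set $A$ satisfies $Y(A)\le r$.

Seller $j$ exits when $r$ is about to pass $v_j/c_j$, and we process ties by index. This reproduces Algorithm~\ref{alg:level}. The auctioneer now knows $A$ and $r$, and hence $H$, $L$, $\gamma$ and the branch.

\paragraph{An anchored branch.}
Keep the prices in $G$ fixed, and lower the price of every $i\in A\setminus G$ to $\gamma v_i/r$. The sellers who accept form the set $C\setminus G$. Compute $X_G$, and dismiss everyone outside $G\cup X_G$. The final prices are the payments of Algorithm~\ref{alg:main}.

\paragraph{The reselection branch.}
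Raise a parameter $\lambda$ continuously from $0$. As long as seller $i$ is not a coloop of the remaining set, give it the price $(v_i-\lambda)/r$, and dismiss it if $\lambda$ reaches $(1-\gamma)v_i$. Once $i$ is a coloop, freeze its price. It stays a coloop when other sellers leave. Stop when all remaining sellers are coloops.

Under truthful play, a seller whose price is not frozen leaves at
\[
\lambda=\min\{(1-\gamma)v_i,\ v_i-rc_i\}=\psi_i .
\]
We process ties in the reverse of the index order used by $\Greedy$. This is the reverse scan of (M2), so the sellers who remain form $T=\Greedy(A,\psi)$.

At every moment, the remaining set contains $T$ and is spanned by it. A seller $i\in T$ is therefore a coloop exactly when no $j\notin T$ with $T-i+j\in\I$ remains. The last such $j$ leaves at $\lambda=\lambda_i$, and if there is none then $i$ is frozen at $\lambda=0=\lambda_i$. The frozen price of $i$ is thus $(v_i-\lambda_i)/r$.

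Finally, lower the price of each $i\in T$ to $\theta_iv_i/r$ if that is smaller. The sellers who stay are those with $rc_i\le\theta_iv_i$, and their prices are $\min\{\theta_iv_i,\ v_i-\lambda_i\}/r$. These are the winners and payments of Algorithm~\ref{alg:main}. \qed

\end{document}
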